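\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vfi}{\varphi}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}

\title{Valued modules over skew polynomial rings without divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

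\begin{document}
\sloppy
\begin{abstract}
We prove Ax-Kochen and Ershov principles for valued modules over $K[t;\vfi]$ with no divisibility assumption. They hold for separable, definably spherically complete modules over a spherically complete field $K$, and none of these three hypotheses can be omitted. It follows that $\F_q((X))$ is decidable in the language with addition, the Frobenius map, multiplication by $X$ and the valuation onto the ordered group $\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an abelian group and $\Delta$ a linear order with largest element $\infty$. A valuation on $M$ is a map $v:M\to\Delta$ which takes the value $\infty$ exactly at $0$ and satisfies $v(x\pm y)\geq\min\{v(x),v(y)\}$. If a ring acts on $M$ compatibly with $v$, one speaks of a valued module. Valued fields of positive characteristic lead to the following rings.

\begin{defn}
Throughout, $(K,v_K)$ is a valued field, possibly trivially valued, with valuation ring $\cO$, and $\vfi$ is an endomorphism of $K$ such that
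\begin{equation}\label{star}
\vfi(a)\in a^2\cO\quad\text{for all }a\in\cO .
\end{equation}
The ring $R:=K[t;\vfi]$ consists of the polynomials $\sum t^ia_i$, multiplied according to the rule $at=t\vfi(a)$. A \emph{monomial} of degree $i$ is an element $t^ia$ with $a\neq0$. Modules are right modules.
\end{defn}

Condition \eqref{star} holds for every $\vfi$ if $v_K$ is trivial, and for every $v_K$ if $\vfi$ is the Frobenius map $Frob$. In the second case $R$ is the ring of additive polynomials, and it acts on every field containing $K$.

Kuhlmann asked for the model theory of $\F_p((X))$ as such a module when values can be compared, and more generally for Ax-Kochen and Ershov (A-K,E) principles for valued $R$-modules \cite[Open Problems 7 and 8]{Kadd}. Onay proved A-K,E principles for henselian \emph{divisible} modules when $v_K$ is trivial \cite[Theorem 1.3]{O1}, and later for affinely maximal, residually divisible modules when it is not \cite{O2}. The latter modules are again divisible. B\'elair and Point \cite{BP1,BP2} also work under divisibility conditions. Such conditions exclude $\F_p((X))$, and every field with an Artin-Schreier extension. For $\F_p((X))$ itself, Rohwer \cite{Roh} proved model completeness and Onay \cite{O3} decidability, in a module language with a predicate for the valuation ring but without the valuation map. The linear theory with the valuation map and without Frobenius is treated by Fehm and Touchard \cite{FT}, extending work of van den Dries \cite{vdD}.

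Here we remove divisibility. We use the two-sorted language $L$ which consists of
\begin{enumerate}
\item the language of $R$-modules on the module sort,
\item the symbols $<$, $\infty$, and a function symbol $\cdot m$ for each monomial $m$, on the value sort,
\item a symbol for $v$.
\end{enumerate}
The invariant attached to $M$ is its leading term structure $\RV(M)$. It is formed by the value set and the groups $M_{\geq\gamma}/M_{>\gamma}$, with the action of the monomials.

\medskip
Section 2 collects some linear algebra. In Section 3 we introduce \emph{separable} and \emph{definably spherically complete} valued modules. Separability says that $t$ preserves valuation independence, and it is automatic when $\vfi$ is onto. Definable spherical completeness says that definable nests of balls have non-empty intersection. The main result is the following.

\begin{theorem}[A-K,E]\label{main}
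Let $K$ be spherically complete, and let $M$ and $N$ be separable, definably spherically complete valued $R$-modules.
\begin{enumerate}
\item $M\equiv N$ if and only if $\RV(M)\equiv\RV(N)$.
\item If $M\subseteq N$, then $M\preceq N$ if and only if $\RV(M)\preceq\RV(N)$.
\end{enumerate}
Both statements remain true when arbitrary extra structure is put on $\RV$.
\end{theorem}

This applies, for instance, to every maximal valued field $U$ of characteristic $p$ as a module over $U[t;Frob]$, whatever its value group and residue field.

In Section 4 we first return to the setting of \cite{O1}, where $v_K$ is trivial and $\theta$ denotes the possible fixed point of $\cdot t$ other than $\infty$. Say that $M$ has \emph{optimal approximation} if $\{v(x-y.r)\mid y\in M\}$ has a maximum for all $x\in M$ and $r\in R$. Divisible modules trivially have this property. Writing $M_\gamma=M_{\geq\gamma}/M_{>\gamma}$, we equip the value set with the predicates
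$$R_n(\gamma)\Leftrightarrow|M_\gamma|\geq n,\qquad S_n(\gamma)\Leftrightarrow|M_{\gamma\cdot t}/M_\gamma.t|\geq n .$$

\begin{theorem}\label{trivial}
Let $v_K$ be trivial and $\vfi$ onto. Two henselian valued modules $F$ and $G$ with optimal approximation are elementarily equivalent if and only if the $R$-modules $F_{\geq\theta}/F_{>\theta}$ and $G_{\geq\theta}/G_{>\theta}$ are elementarily equivalent and $v(F)\equiv v(G)$ in the language $\{<,\cdot t,\infty,(R_n)_n,(S_n)_n\}$.
\end{theorem}

The modules in this theorem are exactly those elementarily equivalent to spherically complete ones. The theorem implies \cite[Theorem 1.3]{O1} for every $\vfi$ (Remark \ref{recover}). We then turn to Kuhlmann's first question.

\begin{theorem}\label{laurent}
Consider $U=\F_q((X))$ as a valued $K[t;Frob]$-module, with the language $\{+,-,<,0,1\}$ on its value group. If $K=U$, its theory is model complete. If $K$ is $\F_q(X)$ or the henselization $\F_q(X)^h$, its theory is decidable.
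\end{theorem}

We end with examples showing that each of the three hypotheses of Theorem \ref{main} is needed. That theorem does not contain the results of \cite{O2}, where $K$ need not be spherically complete. Also, unlike \cite{O1,O2}, it gives relative model completeness rather than relative quantifier elimination.

\section{Valued vector spaces}

The material of this section is classical. Let $(V,\nu)$ be a valued abelian group. We write $V_{\geq\xi}$ and $V_{>\xi}$ for the subgroups of elements of value $\geq\xi$ and $>\xi$, and $V_\xi$ for their quotient. The \emph{leading term} of $x\neq0$ is its class $\ov x\in V_{\nu(x)}$. A \emph{ball} is a coset of a subgroup $\nu^{-1}(\Sigma)$, where $\Sigma$ is a non-empty final segment. A \emph{nest} is a non-empty family of balls any two of which meet. We call $V$ \emph{spherically complete} if every nest has a common point.

\begin{defn}
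A \emph{valued $K$-space} is a $K$-vector space $V$ with a valuation $\nu:V\to\Xi$, not necessarily onto, and an action of $K^\times$ on $\Xi$ by order automorphisms, such that $\nu(x.c)=\nu(x)\cdot c$, and $\xi\cdot c\geq\xi$ when $c\in\cO$. Non-zero vectors $x_1,\dots,x_n$ are \emph{orthogonal} if $\nu(\sum x_i.c_i)=\min\nu(x_i.c_i)$ for all $c_i\in K$.
\end{defn}

\begin{lem}\label{basis}
Let $K$ be spherically complete. In a finite-dimensional valued $K$-space, every orthogonal family extends to an orthogonal basis.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_n$ be orthogonal with span $U$, and let $x\notin U$. For $\xi\in\nu(x+U)$, the set of $c\in K^n$ with $\nu(x-\sum x_i.c_i)\geq\xi$ is a product of cosets of $\cO$-submodules of $K$, hence of balls. These sets are nested, so they have a common point. Thus $x+U$ has an element $x'$ of largest value. Then $\nu(x'+u)=\min\{\nu(x'),\nu(u)\}$ for all $u\in U$, and $x_1,\dots,x_n,x'$ is orthogonal.
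\end{proof}

\begin{remark}\label{overphi}
By \eqref{star}, $\vfi$ is an isomorphism of valued fields from $K$ onto $\vfi(K)$. So if $K$ is spherically complete, the lemma applies to subspaces of $K$ over $\vfi(K)$. Any finitely many $a_i\in K$ can then be written $a_i=\sum_k\vfi(a_{ik})b_k$, with the $b_k$ orthogonal over $\vfi(K)$.
\end{remark}

\begin{nota}
We put $\gr V=\bigoplus_\xi V_\xi$. A \emph{subspace} of $\gr V$ is a graded subgroup stable under $K^\times$.
\end{nota}

For $x\neq0$, the non-zero homogeneous elements of $\gr(x.K)$ are the $\ov{x.c}$, so $\gr(x.K)$ is a minimal non-zero subspace. Vectors $x_i$ are orthogonal exactly when the sum of the $\gr(x_i.K)$ is direct, and we then call $(\ov{x_i})$ a \emph{basis} of this sum. Being a sum of minimal subspaces, $\gr V$ obeys the usual rules on bases and complements. If $K$ is spherically complete and $\dim V=n$, Lemma \ref{basis} shows that a basis of $\gr V$ has $n$ elements. Any lift of it is therefore an orthogonal basis of $V$.

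\section{Valued modules}

The guiding example is a valued field $(U,v)$ of characteristic $p$ extending $(K,v_K)$, with $x.t=x^p$. A monomial acts on values by $\gamma\cdot t^ia=p^i\gamma+v(a)$. If $i>0$, this map moves small values down and large values up.

\subsection{Chains}

The next definition is a variant of the $R$-chains of \cite{O2}. For trivial $v_K$ it gives the $\tau$-chains of \cite{O1}.

\begin{defn}
A \emph{chain} is a linear order $\Delta$ with maximum $\infty$, on which the monoid of monomials acts on the right by strictly increasing maps fixing $\infty$, in such a way that for $\gamma\neq\infty$:
\begin{enumerate}
\item[(C1)] if $a\in K^\times$, then $\gamma\cdot a\geq\gamma$ if and only if $a\in\cO$;
\item[(C2)] if $\deg m>0$, $\gamma\cdot m\leq\gamma$ and $\delta<\gamma$, then $\delta\cdot m<\delta$.
\end{enumerate}
\end{defn}

We often use (C2) in its contrapositive form: if $\deg m>0$, $\delta\cdot m\geq\delta$ and $\delta<\gamma<\infty$, then $\gamma\cdot m>\gamma$.

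It is convenient to invert $t$. Let $K^{\inv}=\bigcup_n\vfi^{-n}(K)$ be the inversive closure of $K$, with valuation ring $\cO^{\inv}=\bigcup_n\vfi^{-n}(\cO)$. It still satisfies \eqref{star}. Let $\cG$ be the group of the $t^ic$ with $i\in\Z$ and $0\neq c\in K^{\inv}$, where $ct=t\vfi(c)$. It acts by order automorphisms on the direct limit $\tD=\bigcup_n\Delta\cdot t^{-n}$ of $\Delta$ along $\cdot t$.

If $\deg g\geq0$, then $t^{-n}gt^n$ is a monomial for large $n$. Hence (C1) and (C2) hold for $\cG$ acting on $\tD$. For any $g\in\cG$, $gt^n$ is a monomial for large $n$. Hence an inequality $\gamma\cdot g\leq\delta\cdot g'$, with $\gamma,\delta\in\Delta$, is expressed by a quantifier-free $L$-formula.

\begin{defn}
A non-empty initial segment $I$ of $\tD\setminus\{\infty\}$ is \emph{negative} if there is $g\in\cG$ of positive degree such that $I\cdot g=I$ and $\gamma\cdot g<\gamma$ for all $\gamma\in I$.
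\end{defn}

\begin{lem}\label{neg}
Let $I$ be a non-empty initial segment of $\tD\setminus\{\infty\}$, and let $h\in\cG$ have positive degree.
\begin{enumerate}
\item If $I$ is negative, it has no maximum, and all its translates under $\cG$ are negative.
\item If $I$ is negative and $I\cdot h=I$, then $\gamma\cdot h<\gamma$ for all $\gamma\in I$.
\item If $I\cdot h\supsetneq I$, or if $I\cdot h=I$ and $I$ is not negative, then $\gamma\cdot h\geq\gamma$ for some $\gamma\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ witness that $I$ is negative. A maximum of $I$ would be fixed by $g$, and the conjugates of $g$ serve for the translates of $I$. This gives (1). For (3), if $\gamma\cdot h<\gamma$ on $I$ then $I\cdot h\subseteq I$, and equality makes $I$ negative.

For (2), suppose that $\gamma_0\cdot h\geq\gamma_0$ with $\gamma_0\in I$. Passing to powers, we may assume that $g$ and $h$ have the same degree $k$. Then $h=gc$ with $c\in K^{\inv}$ and $I\cdot c=I$. By (C2), every $\gamma\geq\gamma_0$ in $I$ satisfies
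$$\gamma\leq\gamma\cdot h=\gamma\cdot gc<\gamma\cdot c .$$
So $c\in\cO^{\inv}$, and we may take $\gamma=\gamma_0\cdot c$ to get $\gamma_0\cdot ch<\gamma_0\cdot c^2$. But $ch=h\vfi^k(c)$, so \eqref{star} gives $\gamma_0\cdot ch\geq\gamma_0\cdot hc^2\geq\gamma_0\cdot c^2$, a contradiction.
\end{proof}

By a \emph{graph} we mean a finite directed graph, with loops and multiple edges allowed, whose edges are labelled by elements of $\cG$. A path acts on $\tD$ through the product of its labels. Paths may have length $0$, while cycles have positive length. There are only finitely many simple paths and simple cycles.

\begin{lem}\label{path}
Let values $\alpha_i,\beta_i\in\tD$ be attached to the vertices of a graph. Suppose that for every $i$, either $\alpha_i\geq\beta_i$, or $\alpha_i\geq\alpha_j\cdot g$ for some edge $j\to i$ with label $g$. Then for every $i$ there is a simple path $\pi$ from some vertex $j$ to $i$ such that either
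\begin{enumerate}[(a)]
\item $\alpha_i\geq\beta_j\cdot\pi$, or
\item $\alpha_i\geq\alpha_j\cdot\pi$, and $\alpha_j\cdot c\leq\alpha_j$ for some simple cycle $c$ at $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Walk backwards from $i$ along edges given by the hypothesis. Either we reach a vertex $j$ with $\alpha_j\geq\beta_j$, which gives (a), or we first meet a vertex $j$ for the second time, which gives (b).
\end{proof}

\subsection{Valued modules and leading terms}

\begin{defn}
A \emph{valued module} is an $R$-module $M$ with a valuation $v$ onto a chain $\Delta$, such that $v(x.m)=v(x)\cdot m$ for all monomials $m$.

The structure $\RV(M)$ has two sorts: the chain $\Delta$, and the disjoint union of the groups $M_\gamma$ for $\gamma\neq\infty$. It carries the projection to $\Delta$, the addition of each $M_\gamma$, and the maps $M_\gamma\to M_{\gamma\cdot m}$ induced by the monomials.
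\end{defn}

This is the analogue of the leading term structure of a valued field \cite{Fle}. It is interpretable in $M$, which gives the ``only if'' parts of Theorem \ref{main}.

\begin{defn}
$M$ is \emph{separable} if, whenever $b_1,\dots,b_s\in K$ are orthogonal over $\vfi(K)$,
\begin{equation}\label{sep}
v\Big(\sum_kx_k.tb_k\Big)=\min_kv(x_k)\cdot tb_k\quad\text{for all }x_1,\dots,x_s\in M .
\end{equation}
It is \emph{definably spherically complete} if every family of balls which is $L$-definable with parameters and is a nest has a common point.
\end{defn}

Both properties are elementary, and separability depends only on $\RV(M)$. If $\vfi$ is onto, then $s\leq1$ and \eqref{sep} is automatic. The module $M=K$, with $\vfi=Frob$, is separable by definition. Definable spherical completeness is a familiar condition for valued fields, see \cite{BWH}. The use of sums with independent coefficients, as in \eqref{sep}, goes back to \cite{Kel,DK}.

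\subsection{Definably spherically complete modules}

Completeness will be used in exactly three statements: Lemma \ref{hensel} and Propositions \ref{quot} and \ref{noneg}. The first is a form of Hensel's lemma, proved like the ultrametric fixed point theorem.

\begin{lem}\label{hensel}
Let $N$ be definably spherically complete. Consider a graph on $\{1,\dots,n\}$ labelled by monomials of positive degree, and non-empty final segments $\Sigma_i$ of $v(N)$ such that
\begin{enumerate}[(i)]
\item $\Sigma_j\cdot m\subseteq\Sigma_i$ for every edge $j\to i$ with label $m$;
\item $\gamma\cdot c>\gamma$ for every cycle $c$ at $i$ and every $\gamma\in\Sigma_i\setminus\{\infty\}$.
\end{enumerate}
Let $P=\prod_iv^{-1}(\Sigma_i)$. Define $T:P\to P$ by $(Tz)_i=\sum z_j.m$, the sum being over the edges $j\to i$, with $m$ the label. Then for every $e\in P$ there is $z\in P$ with $z=e+Tz$.
\end{lem}
\begin{proof}
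For $d\in P$, let $\rho_i[d]$ be the least of the values $v(d_j)\cdot\pi$, where $\pi$ runs over the paths from any vertex $j$ to $i$. By (i) and (ii), deleting a cycle from $\pi$ strictly lowers this value unless $d_j=0$. So the minimum is attained on a simple path, and it is definable in $d$. The group $P[d]=\prod_iN_{\geq\rho_i[d]}\subseteq P$ contains $d$ and is stable under $T$. If $d'\in P[d]$, then $\rho_i[d']\geq\rho_i[d]$ for all $i$.

Apply Lemma \ref{path} with $\alpha_i=v(d_i)$ and $\beta_i=v((d-Td)_i)$. In case (b), condition (ii) forces $\alpha_j=\infty$, hence $\alpha_i=\infty$. So in both cases
\begin{equation}\label{apriori}
v(d_i)\geq\rho_i[d-Td].
\end{equation}
Put $r(z)=e+Tz-z$. For $z,z'\in P[e]$, inequality \eqref{apriori} with $d=z-z'$ gives
$$v(z_i-z_i')\geq\min\{\rho_i[r(z)],\rho_i[r(z')]\}.$$
Thus, for each $i$, the balls $z_i+N_{\geq\rho_i[r(z)]}$ with $z\in P[e]$ form a definable nest. Let $z_i^*$ be a common point. Then $z^*-z\in P[r(z)]$ for all $z\in P[e]$, and $z=0$ shows that $z^*\in P[e]$. Moreover,
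$$d:=r(z^*)=r(z)+(T-1)(z^*-z)\in P[r(z)]\quad\text{for all }z\in P[e].$$
Take $z=z^*+d+Td+\dots+T^{n-1}d$. Then $r(z)=T^nd$, so $\rho_i[d]\geq\rho_i[T^nd]$ for all $i$. On the other hand, every path of length at least $n$ contains a cycle, so $\rho_i[T^nd]>\rho_i[d]$ unless $\rho_i[d]=\infty$. Hence $d=0$.
\end{proof}

\begin{nota}\label{setting}
For the rest of Section 3, $K$ is spherically complete. Let $A\subseteq M$ be separable valued modules, where $A$ is definably spherically complete and either $A=0$ or $\RV(A)\preceq\RV(M)$. Put $\Delta=v(M)$ and $Q=M/A$. For $w\in Q$, let
$$\ell(w)=\{\gamma\in\tD\mid\gamma\leq v(x)\text{ for some }x\in w\}.$$
We order the initial segments of $\tD$ by inclusion. Then $(Q,\ell)$ is a valued $K$-space.
\end{nota}

\begin{proposition}\label{quot}
If $b_1,\dots,b_s$ are orthogonal over $\vfi(K)$, then $\ell(\sum_kw_k.tb_k)=\min_k\ell(w_k)\cdot tb_k$ for all $w_k\in Q$. In particular $\ell(w.t)=\ell(w)\cdot t$. Moreover, $t$ maps orthogonal families of $Q$ to orthogonal families.
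\end{proposition}
\begin{proof}
Put $\Theta(x)=\sum_kx_k.tb_k$, and let $a\in A$. By \eqref{sep}, the non-empty sets $\{y\in A^s\mid v(a-\Theta(y))\geq\gamma\}$ are products of balls. They form a nested definable family, so some $y\in A^s$ maximizes the value of $a':=a-\Theta(y)$.

Suppose that $v(a'-\Theta(x))>v(a')$ for some $x\in M^s$. Then $a'\neq0$, and by \eqref{sep} the leading term $\ov{a'}$ is a sum of some of the $\ov{x_k}.tb_k$. Since $\RV(A)\preceq\RV(M)$, it is such a sum in $\RV(A)$. This contradicts the choice of $y$. Therefore $v(a'-\Theta(x))\leq v(\Theta(x))$ for all $x\in M^s$. Applying this to $x-y$, we get
$$v(\Theta(x)-a)\leq v(\Theta(x-y))=\min_kv(x_k-y_k)\cdot tb_k .$$
As $a$ was arbitrary, $\ell(\sum w_k.tb_k)\subseteq\min\ell(w_k)\cdot tb_k$. The other inclusion is clear.

Now let $(w_i)$ be orthogonal, and let $a_i\in K^\times$ be written as in Remark \ref{overphi}. Then $\sum_iw_i.ta_i=\sum_k(\sum_iw_i.a_{ik}).tb_k$. Its value is the least of the $\ell(w_i)\cdot t\vfi(a_{ik})b_k$ with $a_{ik}\neq0$, which is $\min_i\ell(w_i)\cdot ta_i$.
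\end{proof}

Thus $t$ acts on $\gr Q$. For a subspace $Y$ of $\gr Q$, let $Y^t$ be the subspace generated by $Y.t$. If $(\ov{w_i})$ is a basis of $Y$, then $(\ov{w_i.t})$ is a basis of $Y^t$.

At a negative segment, condition (ii) of Lemma \ref{hensel} may fail. The next proposition shows that the equations which would cause trouble there do not occur.

\begin{proposition}\label{noneg}
Let $Y$ be a finitely generated subspace of $\gr Q$ such that no proper subspace $Y'$ of $Y$ satisfies $Y\cap Y^t\subseteq(Y')^t$. Then no non-zero homogeneous element of $Y$ has a negative value.
\end{proposition}
\begin{proof}
Split $Y$ into the sum of its components of negative value and the sum of the others. By Lemma \ref{neg}(1), $Y^t$ and $Y\cap Y^t$ split accordingly, so the first summand inherits the hypothesis. We may therefore assume that all values in $Y$ are negative and that $Y\neq0$, and we look for a contradiction.

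\medskip\noindent
\emph{A system of approximate equations.} Let $(\ov{w_i})$ be a basis of $Y$. Let $(\eta_j)$ be a basis of $Y\cap Y^t$, and let $I_j'$ be the value of $\eta_j$. Each $\eta_j$ is the leading term of some $\sum_iw_i.ta_{ij}$. By Remark \ref{overphi} we can rewrite this sum as $\sum_kp_{jk}.tb_k$, where the $b_k$ are orthogonal over $\vfi(K)$ and the $p_{jk}$ lie in the span of the $w_i$. Let $J$ be the set of pairs $(j,k)$ with $\ell(p_{jk})\cdot tb_k=I_j'$. By Proposition \ref{quot},
$$\eta_j=\sum_{k:(j,k)\in J}\ov{p_{jk}}.tb_k .$$
By the hypothesis on $Y$, the $\ov{p_\mu}$ with $\mu\in J$ generate $Y$. In particular $J\neq\emptyset$. Put $I_\mu=\ell(p_\mu)$. Since $\eta_j\in Y$, it is also a sum of terms $\ov{p_\mu.e_{\mu j}}$, where $e_{\mu j}\in K^\times$ and $I_\mu\cdot e_{\mu j}=I_j'$. Set $e_{\mu j}=0$ for the other $\mu$, and define
$$\Pi_j(x)=\sum_{k:(j,k)\in J}x_{jk}.tb_k-\sum_{\mu\in J}x_\mu.e_{\mu j}\qquad(x\in M^J).$$
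Choose representatives $x_\mu\in p_\mu$. As $\ell(\Pi_j(p))\supsetneq I_j'$, there are $a_j\in A$ with $v(\Pi_j(x)-a_j)>I_j'$.

\medskip\noindent
\emph{A definable nest in $A$.} Consider the graph on $J$ with an edge $\mu\to(j,k)$, labelled $e_{\mu j}(tb_k)^{-1}$, whenever $e_{\mu j}\neq0$. This label has degree $-1$ and maps $I_\mu$ onto $I_{jk}$. By Lemma \ref{neg}(2), every cycle $c$ at a vertex $\lambda$ satisfies $\delta\cdot c>\delta$ for all $\delta\in I_\lambda$.

Fix $\mu\in J$. Let $\Sigma$ consist of $\infty$ and of all $\delta\cdot\pi$, where $\pi$ is a simple path from some $\lambda$ to $\mu$, and $\delta\cdot c\leq\delta$ for some simple cycle $c$ at $\lambda$. By (C2), $\Sigma$ is a final segment of $\tD$, and by the previous paragraph it is disjoint from $I_\mu$. For $y\in A^J$, let $\rho(y)$ be the least of the values
$$v(\Pi_j(y)-a_j)\cdot(tb_k)^{-1}\pi ,$$
where $\pi$ runs over the simple paths from any vertex $(j,k)$ to $\mu$. The sets
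$$D(y)=\{u\in A\mid v(u-y_\mu)\geq\rho(y)\text{ or }v(u-y_\mu)\in\Sigma\}$$
form a definable family of balls of $A$. For $d\in A^J$ and $(j,k)\in J$, separability gives
$$v(d_{jk})\cdot tb_k\geq\min\Big\{v(\Pi_j(d)),\ \min_\lambda v(d_\lambda.e_{\lambda j})\Big\}.$$
Take $d=y-y'$, and apply Lemma \ref{path} with $\alpha_\lambda=v(d_\lambda)$ and $\beta_{jk}=v(\Pi_j(d))\cdot(tb_k)^{-1}$. We find that $v(y_\mu-y_\mu')$ is at least $\min\{\rho(y),\rho(y')\}$ or lies in $\Sigma$. So $D(y)$ and $D(y')$ meet. Let $u\in A$ be a common point of this nest.

\medskip\noindent
\emph{Conclusion.} Let $\gamma\in I_\mu$. We can choose $y\in A^J$ so that each $v(x_\lambda-y_\lambda)$ is as large in $I_\lambda$ as we wish. We have
$$\Pi_j(y)-a_j=(\Pi_j(x)-a_j)-\Pi_j(x-y),$$
and each monomial of $\Pi_j$ maps the corresponding $I_\lambda$ onto $I_j'$. So we can make $v(\Pi_j(y)-a_j)$ exceed any prescribed element of $I_j'$. We can thus arrange that $\rho(y)\geq\gamma$ and $v(x_\mu-y_\mu)\geq\gamma$. Since $u\in D(y)$ and $\Sigma>I_\mu$, it follows that $v(x_\mu-u)\geq\gamma$. Hence $v(x_\mu-u)$ is the maximum of $I_\mu$, contradicting Lemma \ref{neg}(1).
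\end{proof}

\subsection{The embedding theorem and A-K,E principles}

\begin{theorem}\label{embed}
Let $A\subseteq M$ be as in Notation \ref{setting}, and let $N$ be a definably spherically complete, $(|M|+|R|)^+$-saturated valued module. Let $f:A\to N$ be an embedding, and let $\psi:\RV(M)\to\RV(N)$ be an embedding which extends the one induced by $f$. Then $f$ extends to an embedding $M\to N$ which induces $\psi$.
\end{theorem}
\begin{proof}
We use $\psi$ to identify $\Delta$ with a subchain of $v(N)$. Call $y\in N$ a \emph{companion} of $x\in M$ if both are zero, or both are non-zero and $\ov y=\psi(\ov x)$. This relation is preserved by monomials. We also have:
\begin{quote}
$(\dagger)$ if $y_k$ is a companion of $x_k$ and $v(\sum x_k)=\min v(x_k)$, then $\sum y_k$ is a companion of $\sum x_k$.
\end{quote}
We need an $R$-linear map $g:M\to N$ extending $f$ and sending each element to a companion.

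Let $W\subseteq Q$ be a finite-dimensional $K$-subspace, and let $W'$ be the span of $W$ and $W.t$. Let $M_W\subseteq M'$ be their inverse images in $M$. By saturation it suffices, for each $W$, to find a $K$-linear map $g:M'\to N$ which extends $f$, sends each element to a companion, and satisfies $g(x.t)=g(x).t$ on $M_W$.

\medskip\noindent
\emph{Step 1: a $K$-linear extension.} This step is the usual non-archimedean Hahn-Banach argument \cite{Ing}. Let $x_1,\dots,x_r\in M'$ lift an orthogonal basis of $W'$. For $a\in A$, consider the ball of those $y\in N$ for which $y-f(a)$ is a companion of $x_i-a$. By $(\dagger)$, these balls decrease as $v(x_i-a)$ increases. By saturation they have a common point $y_i$. Let $g_0$ be the $K$-linear extension of $f$ with $g_0(x_i)=y_i$.

Let $x\in M'\setminus A$, say $x\equiv\sum x_i.c_i$ modulo $A$. By orthogonality there are $a_i\in A$ with $v((x_i-a_i).c_i)\geq v(x)$ for all $i$. Then $x=a+\sum(x_i-a_i).c_i$ with $a\in A$ and $v(a)\geq v(x)$. By $(\dagger)$, $g_0(x)$ is a companion of $x$.

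For an initial segment $I$ of $\tD\setminus\{\infty\}$, put $N(I)=\{y\in N\mid v(y)>I\}$. The map $x\mapsto g_0(x).t-g_0(x.t)$ is $\vfi$-semilinear on $M_W$ and vanishes on $A$. So it induces a map $\varepsilon:W\to N$. Both $g_0(x).t$ and $g_0(x.t)$ are companions of $x.t$, whence $\varepsilon(w)\in N(\ell(w)\cdot t)$ for $w\neq0$.

It remains to find a $K$-linear map $h:W'\to N$ such that
\begin{equation}\label{goal}
h(w)\in N(\ell(w))\quad(0\neq w\in W'),\qquad h(w.t)-h(w).t=\varepsilon(w)\quad(w\in W).
\end{equation}
Indeed, $g(x)=g_0(x)+h(x+A)$ is then as required.

\medskip\noindent
\emph{Step 2: a choice of bases.} Let $Z_0=Z=\gr W$. As long as it is possible, choose a subspace $Z_{k+1}\subsetneq Z_k$ with $Z_k\cap Z^t\subseteq Z_{k+1}^t$. The process stops at some $Z_l$. We have $Z_l\cap Z^t\subseteq Z_l^t$, so $Z_l\cap Z^t=Z_l\cap Z_l^t$, and $Z_l$ satisfies the hypothesis of Proposition \ref{noneg}.

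Choose an orthogonal basis $w_1,\dots,w_n$ of $W$ whose leading terms include a basis of each $Z_k$. The \emph{level} of $i$ is the largest $k$ with $\ov{w_i}\in Z_k$. Put $I_i=\ell(w_i)$. By Proposition \ref{noneg}, $I_i$ is not negative if $i$ has level $l$.

Take a complement of $Z_l\cap Z^t$ in $Z_l$. Enlarge it to a complement of $Z_{l-1}\cap Z^t$ in $Z_{l-1}$, and so on, and finally to a complement $U$ of $Z^t$ in $\gr W'$. Then $Z_k=(Z_k\cap Z^t)\oplus(Z_k\cap U)$ for all $k$. Lift a basis of $U$ to vectors $u_s\in W'$. The $w_j.t$ and the $u_s$ form an orthogonal basis of $W'$. Write
\begin{equation}\label{expand}
w_i=\sum_jw_j.tc_{ji}+\sum_su_s.d_{si}.
\end{equation}
Consider the graph with an edge $j\to i$, labelled $tc_{ji}$, whenever $c_{ji}\neq0$. By orthogonality, $I_j\cdot tc_{ji}\supseteq I_i$ for every edge. Call the edge \emph{tight} if equality holds.

Let $i$ have level $k$. The projection of $\ov{w_i}$ to $Z^t$ along $U$ is the sum of the $\ov{w_j.tc_{ji}}$ over the tight edges $j\to i$. It lies in $Z_k\cap Z^t$, hence in $Z^t_{\min\{k+1,l\}}$. So the source of a tight edge into $i$ has level at least $\min\{k+1,l\}$. Therefore a cycle of tight edges stays in level $l$.

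Consequently, for every cycle $c$ at a vertex $i$, either $I_i\cdot c\supsetneq I_i$, or $I_i\cdot c=I_i$ and $I_i$ is not negative. By Lemma \ref{neg}(3), $\gamma\cdot c\geq\gamma$ for some $\gamma\in I_i$. By (C2) in $N$, we get $\delta\cdot c>\delta$ for every $\delta\in v(N)$ with $I_i<\delta<\infty$.

\medskip\noindent
\emph{Step 3: the correction.} Lemma \ref{hensel} now applies with $\Sigma_i=\{\delta\in v(N)\mid\delta>I_i\}$. Since $\sum_j\varepsilon(w_j).c_{ji}\in N(I_i)$, it gives $z_i\in N(I_i)$ such that
$$z_i=\sum_j\big(z_j.t+\varepsilon(w_j)\big).c_{ji}\qquad(i=1,\dots,n).$$
Define $h$ by $h(u_s)=0$ and $h(w_j.t)=z_j.t+\varepsilon(w_j)$. The first condition of \eqref{goal} holds on this orthogonal basis, hence on $W'$. By \eqref{expand}, $h(w_i)=z_i$. So the second condition holds for the $w_i$, and by semilinearity on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
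In what follows, $\RV$ may carry extra structure.

(2) Let $M\subseteq N$ with $\RV(M)\preceq\RV(N)$. Take a sufficiently saturated $M_1\succeq M$ and an elementary embedding $\RV(N)\to\RV(M_1)$ over $\RV(M)$. Theorem \ref{embed}, applied to the pair $M\subseteq N$, lifts it to an embedding $N\to M_1$ over $M$. We may thus assume that $N\subseteq M_1$ and $\RV(N)\preceq\RV(M_1)$. Repeating the argument, we obtain
$$M\subseteq N\subseteq M_1\subseteq N_1\subseteq M_2\subseteq\cdots$$
with $M\preceq M_1\preceq M_2\preceq\cdots$ and $N\preceq N_1\preceq\cdots$. The union is an elementary extension of both $M$ and $N$, so $M\preceq N$.

(1) We may assume that $N$ is sufficiently saturated. Then there is an elementary embedding $\RV(M)\to\RV(N)$. By Theorem \ref{embed} with $A=0$, it lifts to an embedding $M\to N$. This embedding is elementary by (2).
\end{proof}

Our completeness hypothesis is exactly the first-order content of spherical completeness.

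\begin{corr}
A separable valued module is definably spherically complete if and only if it has a spherically complete elementary extension.
\end{corr}
\begin{proof}
One direction is clear. For the other, let $\widehat M$ be a maximal immediate extension of the valued $K$-space $M$. It is spherically complete, as one sees by adjoining pseudo-limits (cf.\ \cite{Fl}). We extend $t$ to $\widehat M$.

Let $M\subseteq V\subsetneq\widehat M$, and let $\sigma:V\to\widehat M$ be a semilinear extension of $t$ with $v(\sigma u)=v(u)\cdot t$. Take $x\notin V$. The closed balls with centre $\sigma u$ and radius $v(x-u)\cdot t$, for $u\in V$, form a nest. Let $y$ be a common point. As $v(x-u)$ has no maximum, $v(y-\sigma u)=v(x-u)\cdot t$ for all $u\in V$. So setting $\sigma x=y$ extends $\sigma$ to $V+x.K$ with the same properties. By Zorn's lemma $\widehat M$ becomes a valued module with $\RV(\widehat M)=\RV(M)$, and $M\preceq\widehat M$ by Theorem \ref{main}.
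\end{proof}

\section{Applications and counter-examples}

\subsection{$K$-trivially valued modules}

In this subsection $v_K$ is trivial, so $K$ is spherically complete. Except in Remark \ref{recover}, $\vfi$ is onto, so all valued modules are separable.

As in \cite{O1}, $\gamma<\theta$ means $\gamma\cdot t<\gamma$, and $\gamma>\theta$ means $\gamma\cdot t>\gamma$ or $\gamma=\infty$, whether or not the fixed point $\theta$ exists. If $v(x)<\theta$ and $r\neq0$, then $v(x.r)=v(x)\cdot t^{\deg r}$. A module $M$ is \emph{henselian} if $M_{>\theta}.s=M_{>\theta}$ for every $s\in R$ with non-zero constant term.

\begin{proposition}\label{equiv}
The following are equivalent for a valued module $M$:
\begin{enumerate}
\item $M$ is elementarily equivalent to a spherically complete valued module;
\item $M$ is definably spherically complete;
\item $M$ is henselian and has optimal approximation.
\end{enumerate}
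\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Henselianity is Lemma \ref{hensel} for a graph with one vertex. Let $x\in M$, $r\neq0$ and $E=\{v(x-y.r)\mid y\in M\}$. If all elements of $E$ are $<\theta$, the sets $\{y\mid v(x-y.r)\geq\gamma\}$ with $\gamma\in E$ are balls, and a common point gives $\max E$. Otherwise either $\theta=\max E$, or we may assume that $x\in M_{>\theta}$. In the last case write $r=st^k$, where $s$ has non-zero constant term. By henselianity,
$$M.r\cap M_{>\theta}=M_{>\theta}.t^k=M.t^k\cap M_{>\theta}.$$
So we may replace $r$ by $t^k$. Then the sets above are again balls.

(3)$\Rightarrow$(1). We check that the three statements which used completeness hold under (3).

\emph{Lemma \ref{hensel}.} Treat the strongly connected components of the graph one after another, following the direction of the edges and absorbing the known $z_j$ into $e$. For a vertex on no cycle there is nothing to solve. On a component with a cycle, (ii) forces $\Sigma_i>\theta$. Since $R$ is left and right euclidean, the matrix of $1-T$ can be made diagonal by multiplying it by invertible matrices on both sides \cite{Cohn}. It is congruent to the identity modulo $t$, so the diagonal entries have non-zero constant terms. By henselianity, $z=e+Tz$ has a solution with all $z_i\in N_{>\theta}$. Lemma \ref{path}, applied as for \eqref{apriori}, shows that $v(z_i)\in\Sigma_i$.

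\emph{Proposition \ref{quot}.} Here $s=1$, and we only used a best approximation of $a$ in $A.tb_1=A.t$.

\emph{Proposition \ref{noneg}.} Now $(Y')^t=Y'.t$ for every subspace $Y'$. Taking $Y'=\{\eta\in Y\mid\eta.t\in Y\}$, we see that the hypothesis gives $Y.t\subseteq Y$. A negative segment $I$ satisfies $I<\theta$ and $I\cdot t=I$. So the component of $Y$ at $I$ is a finite-dimensional $K$-space stable under $t$. If it is non-zero, it contains some $\ov w\neq0$ annihilated by some $r\neq0$. Take $x\in w$ and $a\in A$ with $v(x.r-a)>I$. For $y\in A$ we get $v(a-y.r)=v(x-y)\cdot t^{\deg r}$. These values form a cofinal subset of $I$, which has no maximum. This contradicts optimal approximation in $A$.

As (3) is an elementary condition, the proof of Theorem \ref{main} therefore works for the modules satisfying (3). The Hahn product $H$ of the $M_\gamma$, that is, the group of families $(x_\gamma)$ with well-ordered support, is a spherically complete valued module with $\RV(H)=\RV(M)$. It satisfies (3) by what we have shown. Hence $M\equiv H$.
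\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
The conditions are clearly necessary. For the converse, by Proposition \ref{equiv} and Theorem \ref{main} it suffices to show that $\RV(F)\equiv\RV(G)$. This is clear if there is no value other than $\theta$ and $\infty$.

Otherwise, replace $F$ and $G$ by special models of the same cardinality $\kappa$, with $\operatorname{cf}\kappa>|R|$ (see \cite[Section 10.4]{Hod}). The two value sets, with their predicates, are then isomorphic, and we identify them. The two $R$-modules at $\theta$ are isomorphic as well. Every infinite set which is type-definable over finitely many parameters, in any interpretable sort, has cardinality $\kappa$. So the predicates give
$$\dim F_\delta=\dim G_\delta,\qquad\dim(F_{\delta\cdot t}/F_\delta.t)=\dim(G_{\delta\cdot t}/G_\delta.t)$$
for all $\delta\neq\infty$.

It remains to construct the isomorphism over each orbit $\{\gamma\cdot t^n\mid n\in\Z\}\cap\Delta$ with $\gamma\neq\theta,\infty$. Let $V_n=F_{\gamma\cdot t^{-n}}.t^n\subseteq F_\gamma$ for $n\geq0$, with $V_n=0$ if $\gamma\cdot t^{-n}\notin\Delta$. Let $V_\infty=\bigcap_nV_n$. By saturation, $|V_\infty|=\min_n|V_n|$, and the map $V_0\to\varprojlim V_0/V_n$ is onto. Hence, as a filtered vector space,
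$$V_0\simeq V_\infty\times\prod_nV_n/V_{n+1}.$$
The factors have the same dimensions for $F$ and for $G$. So there is a $K$-linear bijection $F_\gamma\to G_\gamma$ respecting the filtrations. It induces bijections at the values $\gamma\cdot t^{-n}$ which commute with $t$. It extends successively to the values $\gamma\cdot t^n$, because the cokernels of $t$ have equal dimensions. Thus $\RV(F)\simeq\RV(G)$.
\end{proof}

\begin{remark}\label{recover}
Let $\vfi$ be arbitrary. Let $F$ and $G$ be non-zero henselian divisible valued modules, whose torsion submodules are elementarily equivalent and whose value sets are elementarily equivalent with the predicates $R_n$. Then $F\equiv G$ by \cite[Theorem 1.3]{O1}. We recover this as follows.

Since $t$ is bijective, the rule $x.\vfi^{-n}(a)=x.t^nat^{-n}$ definably turns $F$ and $G$ into henselian divisible modules over $K^{\inv}[t;\vfi]$. They have optimal approximation, and the predicates $S_n$ are trivial. The $R$-module $F_{\geq\theta}/F_{>\theta}$ is divisible, and it is non-zero exactly when $\theta\in v(F)$. By henselianity, each irreducible polynomial has as many roots in it as in $F$. The same holds for $G$. These numbers determine the theory of a non-zero divisible module \cite[Theorem 1.2]{O1}. So the two quotients are elementarily equivalent, and Theorem \ref{trivial} applies.
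\end{remark}

\subsection{The case of $\F_q((X))$}

Let $U=\F_q((X))$, of characteristic $p$, and $\vfi=Frob$. The structure $\RV(U)$ is $\Z\times\F_q$. The element $t$ acts by $(\gamma,c)\mapsto(p\gamma,c^p)$, and a scalar with leading term $c_0X^n$ acts by $(\gamma,c)\mapsto(\gamma+n,cc_0)$. With the ordered group structure on $\Z$, this is interpretable in Presburger arithmetic, which is decidable and model complete.

\begin{proof}[Proof of Theorem \ref{laurent}]
\emph{Model completeness.} Let $K=U$, and let $M\subseteq N$ be models of the theory. Their value groups satisfy $\Gamma_M\preceq\Gamma_N$. Each $N_\gamma$ has $q$ elements, so $N_\gamma=M_\gamma$ for $\gamma\in\Gamma_M$, and $t:N_\gamma\to N_{p\gamma}$ is bijective.

We choose non-zero $s_\gamma\in N_\gamma$ with $s_\gamma.X=s_{\gamma+1}$ and $s_\gamma.t=s_{p\gamma}$. This can be done separately on each class of the equivalence relation generated by $\gamma\sim\gamma+1$ and $\gamma\sim p\gamma$. On the class $\Z$, take $s_0$ fixed by $t$ and put $s_n=s_0.X^n$. In any other class, fix $\gamma$ and $s_\gamma$. Each $\delta$ in the class satisfies $p^j\delta=p^i\gamma+n$ for some $i,j\geq0$ and $n\in\Z$. As $\gamma\notin\Z$, this relation is unique up to multiplication by powers of $p$. Hence the equation $s_\delta.t^j=s_\gamma.t^iX^n$ defines $s_\delta$ consistently, and the two identities follow.

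The $s_\gamma$ identify the inclusion $\RV(M)\subseteq\RV(N)$ with $\Gamma_M\times\F_q\subseteq\Gamma_N\times\F_q$, which is elementary. By Theorem \ref{main}, $M\preceq N$.

\medskip\noindent
\emph{Decidability.} It suffices to treat $K=\F_q(X)^h$. This is a computable valued field: its elements are the algebraic Laurent series, each given by a polynomial and a truncation. Let $\mathbf T$ say that $M$ is a definably spherically complete valued $K[t;Frob]$-module with $\RV(M)\equiv\RV(U)$, the group structure included. Then $\mathbf T$ is recursively enumerable and $U\models\mathbf T$. We show that $\mathbf T$ is complete.

The valued field $K$ is existentially closed in $U$ (\cite{Gre}, \cite[Theorem 5.9]{Ktame}). So $U$ embeds over $K$ in an ultrapower $K^*$. Let $M,N\models\mathbf T$, and let $M^*,N^*$ be their ultrapowers by the same ultrafilter. These are modules over $K^*[t;Frob]$, hence over $U[t;Frob]$. By \L o\'s's theorem they are definably spherically complete valued modules over this last ring.

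A scalar of $U$ acts on $\RV$ as its leading term $c_0X^n\in K$ does. So $\RV(M^*)\equiv\RV(N^*)$ also in the language with scalars from $U$. Elements of $U$ orthogonal over $U^p$ have distinct values modulo $p$. The non-zero summands in \eqref{sep} then have distinct values, so $M^*$ and $N^*$ are separable. By Theorem \ref{main} over $U$, we get $M^*\equiv N^*$, and hence $M\equiv N$.
\end{proof}

\subsection{Counter-examples}

In each example $\vfi=Frob$, and two valued modules have isomorphic leading term structures without being elementarily equivalent. The fields involved are classical. We write $H$ for the Hahn field $\F_p((X^{\Z[1/p]}))$.

\begin{example}
\emph{Completeness cannot be weakened to henselianity.} Let $K=\F_p$. The perfect hull $H_0=\bigcup_n\F_p((X^{1/p^n}))$ is henselian, and $\RV(H_0)=\RV(H)$. The module $H$ has optimal approximation by Proposition \ref{equiv}.

For $y\in\F_p((X^{1/p^n}))$, we can write $X^{-1}-y.(t-1)=X^{-1/p^n}-y'.(t-1)$, and $y'$ runs over the same field as $y$ does. The value of $y'.(t-1)$ is either $\geq0$ or $\leq-p^{1-n}$. So the best value reached in this field is $-p^{-n}$, and $H_0$ does not have optimal approximation.
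\end{example}

\begin{example}
\emph{Separability is needed.} Let $K=\F_p(c)$ be trivially valued, with $c$ transcendental. Let $U_1=K(c^{1/p})((X))$, and let $U_2$ be the completion of $K(Y)$ at the prime $X=Y^p-c$. Both are spherically complete. In both, the leading terms are the $aX^n$ with $a\in K(c^{1/p})$, with the same action of the monomials. The sentence
$$\exists x\,\exists y\;(y\neq0\wedge x.t=y.tc)$$
says that $c$ is a $p$-th power. It holds in $U_1$. It fails in $U_2$, since otherwise the uniformizer $X$ would be a $p$-th power.
\end{example}

\begin{example}
\emph{Spherical completeness of $K$ is needed.} Let $K=\F_p(X^{1/p^\infty})$, with the $X$-adic valuation. It is perfect, so all valued modules are separable. Let $H_1$ be $H$ with the natural action of $K$. Let $H_2$ be $H$ with $K$ acting through the embedding $X^{-1}\mapsto X^{-1}+1$. This embedding preserves leading terms, so $\RV(H_1)=\RV(H_2)$. Both modules are spherically complete. Consider the sentence
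$$\exists u\,\exists y\;\big(u\neq0\wedge u.t=u\wedge y.(t-1)=u.X^{-1}\big).$$
It holds in $H_1$, with $u=1$ and $y_0=\sum_{n\geq1}X^{-1/p^n}$. If $(u,y)$ were a witness in $H_2$, then $u\in\F_p^\times$, and $z=y-uy_0$ would satisfy $z^p-z=u$. This is impossible, because the residue field of $H$ is $\F_p$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BP1} L. B\'elair and F. Point, \emph{Quantifier elimination in valued Ore modules}, J. Symb. Log. 75 (2010), 1007--1034.
\bibitem{BP2} L. B\'elair and F. Point, \emph{Separably closed fields and contractive Ore modules}, arXiv:1405.1772.
\bibitem{BWH} D. Bradley-Williams and I. Halupczok, \emph{Spherically complete models of Hensel minimal valued fields}, Math. Log. Q. 69 (2023).
\bibitem{Cohn} P. M. Cohn, \emph{Free rings and their relations}, 2nd ed., Academic Press, 1985.
\bibitem{vdD} L. van den Dries, \emph{Quantifier elimination for linear formulas over ordered and valued fields}, Bull. Soc. Math. Belg. S\'er. B 33 (1981).
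\bibitem{DK} L. van den Dries and F.-V. Kuhlmann, \emph{Images of additive polynomials in $\F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. 45 (2002).
\bibitem{FT} A. Fehm and P. Touchard, \emph{Linear theories of global fields with absolute values}, arXiv:2603.24720.
\bibitem{Fl} I. Fleischer, \emph{Maximality and ultracompleteness in normed modules}, Proc. Amer. Math. Soc. 9 (1958).
\bibitem{Fle} J. Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symb. Log. 76 (2011).
\bibitem{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).
\bibitem{Hod} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.
\bibitem{Ing} A. W. Ingleton, \emph{The Hahn-Banach theorem for non-Archimedean-valued fields}, Proc. Cambridge Philos. Soc. 48 (1952).
\bibitem{Kel} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. 66 (2001).
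\bibitem{Kadd} F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, in: Logic in Tehran, Lect. Notes Log. 26, 2006; arXiv:1003.5683.
\bibitem{Ktame} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016).
\bibitem{O1} G. Onay, \emph{Valued modules over skew polynomial rings I}, J. Symb. Log. 82 (2017); arXiv:1605.01221.
\bibitem{O2} G. Onay, \emph{Valued modules over skew polynomial rings 2}, arXiv:1812.07333.
\bibitem{O3} G. Onay, \emph{$\F_p((X))$ is decidable as a module over the ring of additive polynomials}, arXiv:1806.03123.
\bibitem{Roh} T. Rohwer, \emph{Valued difference fields as modules over twisted polynomial rings}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.
\end{thebibliography}

\end{document}
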